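\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Fourier flow of the Boltzmann equation]
{Sharp velocity tails and moment asymptotics for the Fourier flow
of the Boltzmann equation with Maxwellian molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 76P05, 82C40}
\keywords{Boltzmann equation, Fourier flow, moment hierarchy, high-velocity tail, half-space problem}

\begin{abstract}
We study steady heat conduction in a half-space for the nonlinear Boltzmann equation with cutoff Maxwellian molecules. In 1979 Asmolov, Makashev and Nosik solved the moment hierarchy of this flow exactly, without producing a distribution function. We prove that every heat-conducting solution with bounded, rapidly decreasing reduced distribution and exponentially decreasing incoming data has their moments, up to an error $O(e^{-cx^{1/6}})$ at distance $x$ from the wall. At every interior point its velocity tail is $\exp(-(a+o(1))\sqrt{|v|})$, with an explicit constant $a$ which is the same in all directions. These two results need no smallness assumption. We also construct such a solution for a diffusely reflecting wall and every small heat flux towards the wall. The main tools are the triangular structure of the collision operator on Hermite polynomials and weights which are concave in the energy.
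\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

This paper is concerned with the steady Boltzmann equation in a half-space,
\begin{equation}\label{BE}
v_1\partial_x f=Q(f,f),\qquad x>0,\quad v\in\R^3 .
\end{equation}
For Maxwellian molecules with angular cutoff, the collision operator is
\[
Q(f,g)=Q^+(f,g)-f\int_{\R^3}g\,dv,\qquad
Q^+(f,g)(v)=\int_{\R^3}\int_{\mathbb S^2}b(\cos\theta)f(v')g(v'_*)\,d\sigma\, dv_* ,
\]
where
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad
v'_*=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma,\qquad
\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
We assume that $b$ is continuous and positive on $[-1,1]$, and we choose the unit of length so that $\int_{\mathbb S^2}b\,d\sigma=1$. Only the even part of $b$ enters $Q(f,f)$, so we take $b$ even. Then $Q^+$ is symmetric. We put
\[
\lambda=\frac12\int_{\mathbb S^2}b(\cos\theta)\sin^2\theta\,d\sigma>0 .
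\]

For a gas at rest, the density, the temperature, the normal pressure and the heat flux are
\[
n=\int f\,dv,\quad T=\frac1{3n}\int|v|^2f\,dv,\quad
P=\int v_1^2f\,dv,\quad q=\frac12\int v_1|v|^2f\,dv .
\]
By the conservation laws, $P$ and $q$ do not depend on $x$. We work with the following class of solutions.

\begin{definition}\label{def}
A \emph{Fourier flow} is a Borel function $f\ge0$ on $[0,\infty)\times\R^3$ such that:
\begin{enumerate}
\item $f(x,v_1,-v_2,-v_3)=f(x,v)$, $\int v_1f\,dv=0$ and $q\neq0$;
\item $n,T,1/n,1/T$ are locally bounded on $[0,\infty)$, and for every $k$
\begin{equation}\label{reduced}
f(x,v)\le C_k\,n(x)T(x)^{-3/2}\big(1+|v|^2/T(x)\big)^{-k};
\end{equation}
\item for $v_1\ne0$, $f(\cdot,v)$ is locally absolutely continuous on $[0,\infty)$ and solves \eqref{BE}, while $nf=Q^+(f,f)$ for $v_1=0$;
\item $f(0,v)\le Ce^{-|v|/C}$ for $v_1>0$, with some $C>0$.
\end{enumerate}
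\end{definition}

The constants $C_k$ are arbitrary, and $f$ is not assumed to be close to a Maxwellian anywhere.

Asmolov, Makashev and Nosik discovered in \cite{AMN} that the infinite system of moment equations of \eqref{BE} has an exact solution with constant pressure, for which $T^2$ is an affine function of $x$. Its reduced moments are polynomials $\mathsf M_\alpha(\varepsilon)$, $\alpha\in\mathbb N^3$, in the local Knudsen number $\varepsilon$, and Fourier's law holds with no correction. See \cite[Section 3]{Santos} for an exposition and \eqref{Malpha} below for the definition of $\mathsf M_\alpha$. Gallis, Torczynski, Rader, Tij and Santos found in \cite{GTRTS} that Monte Carlo simulations reproduce these polynomials away from the walls. For the BGK model, Santos, Brey, Kim and Dufty obtained in \cite{SBKD} an explicit distribution function, and its relation to boundary value problems was examined in \cite{KDSB}. For the Boltzmann equation, the moment method leaves three questions open. Is there a non-negative solution behind the polynomials? Do they describe the other heat-conducting solutions outside the Knudsen layer, and how accurately? What is the distribution of the fast molecules?

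The rigorous theory of half-space problems begins with the linearized equation. Bardos, Caflisch and Nicolaenko treated in \cite{BCN} both bounded and linearly growing solutions. In the nonlinear results of Golse, Perthame and Sulem \cite{GPS}, of Ukai, Yang and Yu \cite{UYY} and of Bernhoff and Golse \cite{BG}, the solution tends to a fixed Maxwellian at infinity; see \cite{CCD} for a recent account. For a gas at rest this forces $q=0$. In a bounded slab, Arkeryd and Nouri constructed $L^1$ solutions in \cite{AN}, and Esposito, Lebowitz and Marra justified in \cite{ELM} a truncated expansion in the Knudsen number. Small variations of the wall temperature are treated in \cite{EGKM,CZ}. To our knowledge, the literature contains no answer to the three questions for \eqref{BE}. One difficulty is that the temperature is unbounded. Another is that, as we shall see, the solutions have no Gaussian bound at any interior point.

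Our main result answers the second and the third question.

\begin{theorem}\label{main}
Let $f$ be a Fourier flow. Then $q<0$. Put $\gamma=2\lambda|q|/(5P)$.

\emph{(a)} Uniformly for $x$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{tail}
\lim_{|v|\to\infty}\frac{\log f(x,v)}{\sqrt{|v|}}=-\sqrt{\frac2\gamma}=-\sqrt{\frac{5P}{\lambda|q|}}\,.
\end{equation}

\emph{(b)} There are $x_*\in\R$ and $c>0$ such that, with $\Theta(x)=\sqrt{2P\gamma(x+x_*)}$, we have for every $\alpha\in\mathbb N^3$
\begin{equation}\label{moments}
\int_{\R^3}v^\alpha f(x,v)\,dv
=P\,\Theta^{\frac{|\alpha|}2-1}\,\mathsf M_\alpha\Big(\frac{\gamma}{\sqrt\Theta}\Big)+O\big(e^{-cx^{1/6}}\big),\qquad x\to\infty .
\end{equation}
\end{theorem}

The second theorem provides such solutions.

\begin{theorem}\label{exist}
There is $\varepsilon_0>0$, depending only on $b$, with the following property. For all $P>0$, $T_0>0$ and $-\varepsilon_0P\sqrt{T_0}\le q<0$, there is a Fourier flow with normal pressure $P$ and heat flux $q$ which satisfies the diffuse reflection condition
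\[
f(0,v)=\frac{e^{-|v|^2/2T_0}}{2\pi T_0^2}\int_{u_1<0}|u_1|f(0,u)\,du,\qquad v_1>0 .
\]
\end{theorem}

\begin{remark}
1) By \eqref{moments}, $T-\Theta$ and $\int v_iv_jf\,dv-P\delta_{ij}$ are $O(e^{-cx^{1/6}})$ for some $c>0$, and $q=-\frac{5}{2\lambda}\Theta\Theta'$. The local Knudsen number is of order $x^{-1/4}$. Thus the temperature follows Fourier's law beyond all orders in this number.

2) The tail \eqref{tail} is made of molecules which come from a distant hot region by a long free flight and are then turned by grazing collisions. It gives
\[
\Big(\frac1{(2N)!}\int|v|^Nf(x,v)\,dv\Big)^{1/N}\longrightarrow\frac\gamma2\qquad(N\to\infty).
\]
It also shows that $f(x,\cdot)\notin L^2(M^{-1}dv)$ for every Maxwellian $M$ and every $x>0$. So Grad's Hermite series does not converge in this space, however small the heat flux is.

3) We do not prove existence for large heat flux, nor uniqueness. We do not decide whether special incoming data can make the remainder in \eqref{moments} vanish identically. The angular cutoff is used throughout.
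\end{remark}

The plan of the paper is the following. In Section \ref{S2} we use the Hermite decomposition to solve the equation formally, and we sum the formal series with a stretched exponential error. In Section \ref{S3} we state three auxiliary results, on the gain operator, on a linear half-space problem, and on the convergence to local equilibrium. The two theorems are proved in Section \ref{S4}. Sections \ref{S5} and \ref{S6} contain the proofs of the last two auxiliary results. The computations on the collision operator are collected in the Appendix.

\section{The spectral analysis of the Fourier flow}\label{S2}

\subsection{The mass variable}
All functions of the velocity below are even in $(v_2,v_3)$. We write $\la w\ra=(1+|w|^2)^{1/2}$ and $\mu(w)=(2\pi)^{-3/2}e^{-|w|^2/2}$. We shall use Maxwell's identity (see Section \ref{A3})
\begin{equation}\label{Maxwell}
\int v_1|v|^2Q(g,g)\,dv=-\lambda\Big(\int g\int v_1|v|^2g-\int v_1g\int(2|v|^2-v_1^2)g\Big).
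\end{equation}

Let $f$ be a Fourier flow and $R=\int v_1^2|v|^2f\,dv$. By \eqref{Maxwell}, $R'=-2\lambda qn$. By \eqref{reduced}, the probability densities $n^{-1}T^{3/2}f(x,\sqrt Tw)$ are uniformly bounded and uniformly rapidly decreasing. Hence $P\asymp nT$ and $R\asymp nT^2$, so that $nR\asymp P^2$. Since $(R^2)'=-4\lambda q\,nR$ on the whole half-line, we get $q<0$ and $R\to\infty$.

The function $\gamma^5P^{-1}f(\gamma^3P^{-1}x,\gamma v)$ is again a Fourier flow. It is therefore enough to prove both theorems when
\begin{equation}\label{normal}
P=1,\qquad \gamma=1,\qquad 2q=-5/\lambda .
\end{equation}
We introduce the mass variable $s=s_0+\int_0^xn$, where $s_0$ will be chosen later. Then $dR/ds=5$, so $s$ runs through $[s_0,\infty)$, and $T\asymp s$, $n\asymp1/s$ for large $s$. Equation \eqref{BE} becomes
\begin{equation}\label{BEs}
v_1\partial_sf+f=\G(f),\qquad \G(g)=\frac{Q^+(g,g)}{\int g\,dv}.
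\end{equation}
The solution of $v_1\partial_sh+h=\Sigma$ which is bounded for each $v$, and which equals $\beta$ for $s=s_0$, $v_1>0$, is
\begin{equation}\label{Duhamel}
\mathcal T(\Sigma,\beta)(s,v)=e^{-t_*}\beta(v)+\int_0^{t_*}e^{-t}\,\Sigma(s-tv_1,v)\,dt .
\end{equation}
Here $t_*=(s-s_0)/v_1$ if $v_1>0$, and $t_*=\infty$ otherwise.

For $s,\bar s>0$ we use two rescalings,
\begin{equation}\label{scal}
\tilde h(s,w)=s^{5/2}h(s,\sqrt s\,w),\qquad
h^{\bar s}(y,w)=\bar s^{5/2}h(\bar s+\sqrt{\bar s}\,y,\sqrt{\bar s}\,w).
\end{equation}
The first commutes with $\G$, and the second preserves \eqref{BEs}. By \eqref{reduced}, $\tilde f\le C_k\la w\ra^{-k}$ for all $k$ and all large $s$.

\subsection{The triangular structure and the formal solution}
Let $\mathcal H_N\subset L^2(\mu)$ be the space of Hermite polynomials of degree $N$, and let $\|\cdot\|_2$ be the norm of $L^2(\mu)$. The differential of $\G$ at $\mu$ is
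\[
Kg=2Q^+(\mu,g)-\mu\int g\,dw .
\]
We put
\[
\Gamma(\varphi,\psi)=\mu^{-1}Q^+(\mu\varphi,\mu\psi),\qquad
\mathcal L\varphi=\varphi-\mu^{-1}K(\mu\varphi).
\]
It is classical (see \cite{Boby,Cerci}) that $\mathcal L$ is bounded, self-adjoint and non-negative on $L^2(\mu)$. Its kernel is spanned by $1,w_1,w_2,w_3,|w|^2$, it has a spectral gap, and $w_1(|w|^2-5)$ is an eigenfunction with eigenvalue $\lambda$. Moreover
\begin{equation}\label{triang}
\Gamma(\mathcal H_N,\mathcal H_{N'})\subset\mathcal H_{N+N'},\qquad
\|\Gamma(\varphi,\psi)\|_2\le\|\varphi\|_2\|\psi\|_2 .
\end{equation}
The inclusion is the triangular property of Maxwellian molecules; see \cite{Boby} and, for an explicit form, \cite[Proposition 2.1]{GLX}. A proof of \eqref{triang} is recalled in Section \ref{A3}. In particular $\mathcal L$ preserves each $\mathcal H_N$.

We look for a formal solution of \eqref{BEs} with $n=1/s$, in the form
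\[
f=\sum_{m\ge0}f_m,\qquad \tilde f_m=s^{-m/2}\mu\varphi_m,\qquad\varphi_0=1 .
\]
A direct computation gives
\[
\widetilde{v_1\partial_sf_m}=s^{-(m+1)/2}\mu\,\mathcal D_m\varphi_m,\qquad
\mathcal D_m=\frac{w_1}2\big(|w|^2-5-m-w\cdot\nabla\big).
\]
If the $\varphi_m$, $m\ge1$, have mean zero, the equation at order $s^{-(m+1)/2}$ is
\begin{equation}\label{rec}
\mathcal L\varphi_{m+1}=-\mathcal D_m\varphi_m+\sum_{\substack{i+j=m+1\\ i,j\ge1}}\Gamma(\varphi_i,\varphi_j).
\end{equation}

\begin{proposition}\label{formal}
The system \eqref{rec} has a unique solution with $\varphi_m\perp\ker\mathcal L$ for $m\ge1$. For some $A>0$ and all $m\ge1$,
\[
\varphi_m\in\mathcal H_{m+2}\oplus\mathcal H_{m+4}\oplus\dots\oplus\mathcal H_{3m},\qquad
\|\varphi_m\|_2\le A^m(m!)^{3/2}.
\]
\end{proposition}

\begin{proof}
We have $\varphi_1=-\frac1{2\lambda}w_1(|w|^2-5)\in\mathcal H_3$. Let $a_i=\partial_i$, $a_i^*=w_i-\partial_i$ and $\mathsf N=\sum a_i^*a_i$. Then
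\[
\mathcal D_m=\frac12(a_1+a_1^*)\Big(\sum_i(a_i^*)^2+\mathsf N-m-2\Big).
\]
Suppose that $\varphi_1,\dots,\varphi_m$ have the stated degrees. The operator $\mathsf N-m-2$ vanishes on $\mathcal H_{m+2}$. Hence $\mathcal D_m\varphi_m$ has components only in the degrees $m+3,m+5,\dots,3m+3$. By \eqref{triang}, the same holds for the sum in \eqref{rec}. Since $\mathcal L$ is invertible in these degrees, $\varphi_{m+1}$ exists and is unique.

On polynomials of degree at most $3m$, the norm of $\mathcal D_m$ is at most $C(m+1)^{3/2}$. So $y_m=\|\varphi_m\|_2/(m!)^{3/2}$ satisfies
\[
y_{m+1}\le Cy_m+C\sum_{i+j=m+1,\ i,j\ge1}y_iy_j .
\]
Thus $\sum_{m\ge1}y_mz^m$ is majorized by the solution of $Y=Cz(1+Y)+CY^2$ which is analytic and vanishes at $z=0$. This gives $y_m\le A^m$.
\end{proof}

We can now define
\begin{equation}\label{Malpha}
\mathsf M_\alpha(\varepsilon)=\sum_{m\ge0}\varepsilon^m\int w^\alpha\varphi_m\,\mu\,dw .
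\end{equation}
This is a polynomial of degree at most $\max(|\alpha|-2,0)$. These are the polynomials of Asmolov, Makashev and Nosik. Indeed, the Hermite components of \eqref{rec} form the recursive scheme of \cite[Section 3.1]{Santos}, where the restriction on the degrees is also found. For the formal solution, the integrals against
\begin{equation}\label{four}
v_1,\qquad v_1|v|^2,\qquad v_1^2,\qquad v_1^2|v|^2
\end{equation}
are equal to $0$, $-5/\lambda$, $1$ and $5s+R_2$, where $R_2=\int w_1^2|w|^2\varphi_2\mu\,dw$. We call the integrals against \eqref{four} the \emph{four fluxes}.

\subsection{The summation of the formal solution}

\begin{proposition}\label{approx}
There are $c_0\in(0,1/6]$ and a smooth function $F$ on $[1,\infty)\times\R^3$, with $\int F\,dv=1/s$, such that the following holds. For each $\alpha$ and all large $s$,
\begin{equation}\label{Fmom}
\int v^\alpha F\,dv=s^{\frac{|\alpha|}2-1}\mathsf M_\alpha(s^{-1/2}).
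\end{equation}
The residual $\mathcal E=v_1\partial_sF+F-\G(F)$ and the negative part $F^-$ satisfy, for every $N$,
\begin{equation}\label{Fest}
s^{1/2}|\tilde F-\mu|+e^{2c_0s^{1/3}}|\tilde{\mathcal E}|\le Ce^{-|w|^2/3},\qquad
\tilde F^-\le C_Ns^{-N}e^{-|w|^2/3}.
\end{equation}
\end{proposition}

\begin{proof}
For the orthonormal Hermite polynomials $H_\alpha$, Mehler's formula gives $\sum_\alpha3^{-|\alpha|}H_\alpha(w)^2=Ce^{|w|^2/4}$. Hence $|\varphi(w)|\le C3^{N/2}\|\varphi\|_2e^{|w|^2/8}$ if $\deg\varphi\le N$. Put $\nu=e^{-3|w|^2/8}$. After increasing $A$, we have for $m\ge1$
\[
\mu\big(\la w\ra|\varphi_m|+|\mathcal D_m\varphi_m|\big)\le C(Am^{3/2})^m\nu .
\]
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $B=e^2A^2$ and
\[
F=f_0+\sum_{m\ge1}\chi\Big(\frac s{Bm^3}\Big)f_m .
\]
The sum is locally finite, and \eqref{Fmom} is clear.

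On the support of the $m$-th term we have $Am^{3/2}s^{-1/2}\le e^{-1}$. After the first rescaling \eqref{scal}, this term and its image under $v_1\partial_s$ are therefore bounded by $Ce^{-m}\nu$. For the same reason, the terms with $m\ge N$ contribute at most $C_Ns^{-N/2}\nu$ to $\tilde F$. With $N=1$ this is the bound on $\tilde F-\mu$.

Since $\deg\varphi_m\le3m$, the sum $\sum_{m<N}s^{-m/2}\varphi_m$ is positive for $|w|\le s^{1/8}$ and $s$ large. For $|w|\ge s^{1/8}$ we have $\nu\le C_Ns^{-N}e^{-|w|^2/3}$. This gives the bound on $\tilde F^-$.

Finally, let $N$ be the largest integer with $2BN^3\le s$. We expand $\tilde{\mathcal E}$, using $\G(\tilde F)=Q^+(\tilde F,\tilde F)$. The terms of order at most $N$ in $s^{-1/2}$ are not affected by the cutoffs, and they cancel by \eqref{rec}. Since $Q^+(\nu,\nu)=C\nu$, the other terms are bounded by $C\sum_{m\ge N}(m+1)e^{-m}\nu$. This proves the bound on $\tilde{\mathcal E}$.
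\end{proof}

\section{The estimates of the collision and transport operators}\label{S3}

\subsection{The gain operator with concave weights}

\begin{proposition}\label{gain}
Let $W:[0,\infty)\to[0,\infty)$ be concave and non-decreasing, and put $\varpi(w)=\la w\ra^{-5}e^{-W(|w|^2)}$. Then
\[
Q^+(\varpi,\varpi)\le C_b\,\varpi .
\]
If in addition $EW'(E)\ge\kappa\ge2$ for almost all $E\ge E_0>0$, then
\[
Q^+(\varpi,\varpi)(w)\le\frac{C_b}{\kappa}\,\varpi(w)\qquad\text{for }|w|^2\ge E_0 .
\]
The constant $C_b$ depends only on $\max b$.
\end{proposition}

The proof is in Section \ref{A1}. For polynomial weights, a gain of this kind at large velocities is known from \cite{AEP,DL}. What we need here is a constant which does not depend on $W$.

\subsection{The linear problem}
Let $s_0\ge1$, $k\ge4$ and $\ell\in[0,\infty]$. For $s\ge s_0$ and $E\ge0$, put $\zeta=(s^{4/3}+E)^{1/4}$ and
\begin{equation}\label{weight}
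\begin{gathered}
W(s,E)=k\log\frac{s+E/(8k)}{s_0}+\min\big\{c_0(\zeta-s_0^{1/3}),\,\ell\big\},\\
\omega(s,v)=(s+|v|^2)^{5/2}e^{W(s,|v|^2)} .
\end{gathered}
\end{equation}
Let $X$ be the Banach space of Borel functions on $[s_0,\infty)\times\R^3$, even in $(v_2,v_3)$, with $\|h\|=\sup\omega|h|<\infty$. For boundary data we write $\|\beta\|=\sup_{v_1>0}\omega(s_0,v)|\beta(v)|$. We have
\[
\|h\|=\sup_{s\ge s_0}e^{W(s,0)}|\tilde h(s)|_s,\qquad
|g|_s=\sup_w\la w\ra^5e^{W(s,s|w|^2)-W(s,0)}|g(w)| .
\]
The function $W$ is non-negative, and it is concave and increasing in $E$. Since $c_0\le 1/6$,
\begin{equation}\label{Wbounds}
k\log\big(1+|w|^2/(8k)\big)\le W(s,s|w|^2)-W(s,0)\le|w|^2/6 .
\end{equation}
By Proposition \ref{gain}, $Q^+$ is a bounded bilinear map for $|\cdot|_s$. So there are $\eta_0$ and $C$, depending only on $b$, such that
\begin{equation}\label{Lip}
|\G(g_1)-\G(g_2)-K(g_1-g_2)|_s\le C\eta\,|g_1-g_2|_s
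\quad\text{if }|g_i-\mu|_s\le\eta\le\eta_0 .
\end{equation}

We need two operators of finite rank. Put $\ee=(1,|w|^2)$. Let $\mathsf P$ be the orthogonal projection of $L^2(\mu)$ on the span of the four polynomials \eqref{four}, and let $\Pi g=\mu\mathsf P(g/\mu)$. This is defined as soon as $g$ has moments of order four, and $\Pi g=0$ if and only if the four fluxes of $g$ vanish. Next let
\[
j_\pm(g)=\int_{\pm w_1>0}|w_1|\,\ee\,g\,dw\in\R^2,
\]
and let $\mathcal Rg$ be the function of the form $(c_1+c_2|w|^2)\mu$ with $j_+(\mathcal Rg)=j_-(g)$. The operators $K,\Pi,\mathcal R$ act on a function $h(s,v)$ through $\tilde h(s,\cdot)$, with $s=s_0$ in the case of $\mathcal R$.

\begin{proposition}\label{linear}
There is $k_0$, and for each $k\ge k_0$ there are $s_*$ and $C$, such that the following holds for all $s_0\ge s_*$ and $\ell\in[0,\infty]$. If $\|\Sigma\|$ and $\|\beta\|$ are finite, the problem
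\begin{equation}\label{lin}
v_1\partial_sh+h-Kh+\Pi h=\Sigma,\qquad h|_{s=s_0,\,v_1>0}=\mathcal Rh+\beta,
\end{equation}
understood in the sense of \eqref{Duhamel}, has a unique solution in $X$, and
\[
\|h\|\le C(\|\Sigma\|+\|\beta\|).
\]
\end{proposition}

This is proved in Section \ref{S5}. The idea of adding a damping term of finite rank, to be removed afterwards, is taken from \cite{UYY}; see also \cite{BG}.

\subsection{The local equilibrium at infinity}

\begin{proposition}\label{equil}
Let $f$ be a Fourier flow which satisfies \eqref{normal}. For any choice of $s_0$ and every $k$,
\[
\lim_{s\to\infty}\ \sup_w\ \la w\ra^k\big(|\tilde f(s,w)-\mu(w)|+|\G(\tilde f)(s,w)-\mu(w)|\big)=0 .
\]
\end{proposition}

This is proved in Section \ref{S6}.

\section{The proof of the main Theorems}\label{S4}

In the first three subsections $f$ is a Fourier flow which satisfies \eqref{normal}. In the first two we take $s_0=1$. Then $\int\tilde f\,dw\asymp1$ on $[1,\infty)$, and $\tilde f$ and $\G(\tilde f)$ are rapidly decreasing in $w$, uniformly for $s\ge1$.

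\subsection{The upper bound of the tail}
Define
\[
S(s,r)=\min_{s'\ge s}\Big(\frac{r^2}{2s'}+\frac{s'-s}{r}\Big)=
\begin{cases}
r^2/(2s),& r^3\le2s^2,\\
\sqrt{2r}-s/r,& r^3\ge2s^2 .
\end{cases}
\]
The first term in the minimum is the cost of producing the speed $r$ at temperature $s'$. The second is the cost of a free flight from $s'$ to $s$. The explicit formula shows that $S$ is $C^1$, that it is increasing and concave in $E=r^2$, and that
\begin{equation}\label{Sprop}
\begin{gathered}
E\partial_ES\ge\frac S4,\qquad -\frac1r\le\partial_sS\le0,\\
\min\Big\{\frac{r^2}{2s},\sqrt{\frac r2}\Big\}\le S\le\min\Big\{\frac{r^2}{2s},\sqrt{2r}\Big\}.
\end{gathered}
\end{equation}

\begin{proposition}\label{upper}
For each $\delta\in(0,1/2]$ there are $A$ and $L$ such that
\[
f(s,v)\le 2A\,s^{-5/2}e^{-(1-\delta)S(s+L,|v|)},\qquad s\ge1,\ v\in\R^3 .
\]
\end{proposition}

\begin{proof}
Let $\kappa\ge2$ and $L\ge1$, to be chosen in this order. For $\ell\ge8\kappa$ put
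\[
z=(1-\delta)S(s+L,|v|),\qquad
\Omega_\ell=(s+|v|^2)^{5/2}\Big(1+\frac z\ell\Big)^\ell,\qquad Z(\ell)=\sup\Omega_\ell f .
\]
With $v=\sqrt s\,w$ we have $\Omega_\ell f=\la w\ra^5(1+z/\ell)^\ell\tilde f$ and
\begin{equation}\label{zw}
z\le(1-\delta)\frac{s}{s+L}\frac{|w|^2}2 .
\end{equation}
Since $\tilde f$ is uniformly rapidly decreasing, $Z$ is finite and continuous on $[8\kappa,\infty)$.

\emph{Transport.} We have $\Omega_\ell(s,v)\le Ce^{(1-\delta)t}\Omega_\ell(s-tv_1,v)$ for $0\le t\le t_*$, with an absolute constant. For $v_1\le0$ this follows from $\partial_sS\ge-1/|v|$. For $v_1>0$, since $\partial_sS\le0$, the quotient of the two weights is at most $(1+t/2)^{5/2}$. On the incoming boundary, $\Omega_\ell f\le C\la v\ra^5e^{\sqrt{2|v|}-|v|/C}$. Hence \eqref{Duhamel} gives
\begin{equation}\label{Z1}
Z(\ell)\le C+\frac C\delta\sup\Omega_\ell\,\G(f),
\end{equation}
with $C$ independent of $\kappa,L,\ell$.

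\emph{Large velocities.} The function $W=\ell\log(1+z/\ell)$ is concave and increasing in $E$. Where $z\ge8\kappa$, we have $E\partial_EW\ge\frac14\frac{\ell z}{\ell+z}\ge\kappa$. By Proposition \ref{gain},
\begin{equation}\label{Z2}
\Omega_\ell\,\G(f)\le\frac C\kappa Z(\ell)^2\qquad\text{where }z\ge8\kappa .
\end{equation}

\emph{Moderate velocities.} Put $\vartheta(z)=\min\{e^z,e^{8\kappa}(1+z)^{8\kappa}\}$, and let $g$ be $\tilde f$ or $\G(\tilde f)$. We claim that there is $A_0$, independent of $\kappa$, such that
\begin{equation}\label{Z3}
\sup_{s,w}\la w\ra^5\vartheta(z)\,g\le A_0\qquad\text{for all }L\ge L(\kappa).
\end{equation}
By \eqref{zw}, $\la w\ra^5\vartheta(z)\mu\le C_\delta$ and $\vartheta(z)\le C_\kappa\la w\ra^{16\kappa}$. By Proposition \ref{equil}, there is $s_1(\kappa)$ such that $\la w\ra^5\vartheta(z)|g-\mu|\le1$ for $s\ge s_1$. There is also $\rho(\kappa)$ such that $\la w\ra^5\vartheta(z)g\le1$ for $|w|\ge\rho$. On the remaining set $\{s\le s_1,\ |w|\le\rho\}$, $\vartheta(z)$ tends uniformly to $1$ as $L\to\infty$. This proves \eqref{Z3}.

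The function $\vartheta$ dominates $(1+z/(8\kappa))^{8\kappa}$, and it equals $e^z$ for $z\le8\kappa$. So \eqref{Z1}--\eqref{Z3} give a constant $A$, independent of $\kappa$, such that for $L=L(\kappa)$
\[
Z(8\kappa)\le A,\qquad Z(\ell)\le A+\frac A\kappa Z(\ell)^2\quad(\ell\ge8\kappa).
\]
Choose $\kappa>4A^2$. Then $Z$ never takes the value $2A$, so $Z<2A$ by continuity. We conclude by letting $\ell\to\infty$.
\end{proof}

Since $S(s+L,r)\ge\sqrt{2r}-(s+L)/r$ and $\delta$ is arbitrary, the upper limit in \eqref{tail} is at most $-\sqrt2$.

\subsection{The lower bound of the tail}
We first extend the Maxwellian lower bound to a growing range of velocities. This uses the spreading argument of \cite{PW}, with control of the constant in the exponent.

\begin{lemma}\label{spread}
For each $\delta>0$ there is $\rho_0$ such that, for all large $\bar s$,
\[
\tilde f(\bar s,w)\ge e^{-\delta|w|^2/2}\mu(w),\qquad \rho_0<|w|\le\bar s^{1/5}.
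\]
\end{lemma}

\begin{proof}
Fix $\rho_0\ge10$ and put $g=f^{\bar s}$, $Y_0=\bar s^{1/4}$. By Proposition \ref{equil}, for large $\bar s$ and $|y|\le Y_0$ we have $\int g\,dw\le2$, and $g\ge\mu/2$ for $|w|\le\rho_0$.

Suppose that $g\ge a_j\mu$ for $|w|\le\rho_j$ and $|y|\le Y_j$. We apply \eqref{spread1}, and then \eqref{Duhamel} restricted to $t\le1$. This gives the same inequality at rank $j+1$, with
\[
\rho_{j+1}=\sqrt2\rho_j-2,\qquad Y_{j+1}=Y_j-\rho_{j+1},\qquad a_{j+1}=c\,a_j^2/\rho_j .
\]
We have $2^{j/2}\rho_0/2\le\rho_j\le2^{j/2}\rho_0$. With $a_0=1/2$, it follows that
\[
-2^{-j}\log a_j=\log2+\sum_{i<j}2^{-i-1}\log(\rho_i/c)\le C\log\rho_0 .
\]
Let $\rho_{j-1}<|w|\le\rho_j$ and $|w|\le\bar s^{1/5}$. Then $Y_j\ge Y_0-C|w|>0$ and $2^j\le8|w|^2/\rho_0^2$. Hence $a_j\ge\exp(-C|w|^2\rho_0^{-2}\log\rho_0)$, and it suffices to take $\rho_0$ large.
\end{proof}

Since $\G(f)\ge0$, we have
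\begin{equation}\label{free}
f(s,v)\ge e^{-(\bar s-s)/|v_1|}f(\bar s,v),\qquad v_1<0,\quad \bar s\ge s .
\end{equation}
Take $\bar s=|v|^{3/2}/\sqrt2$. Then $|v|/\sqrt{\bar s}\asymp\bar s^{1/6}$. For bounded $s$ and large $|v|$, Lemma \ref{spread} gives
\begin{equation}\label{axis}
\log f(s,v)\ge-\Big(\frac{|v|}{|v_1|}+1+\delta\Big)\sqrt{\frac{|v|}2}-C\log|v|,\qquad v_1<0 .
\end{equation}
This is the required bound in the direction $-e_1$, where $e_1=(1,0,0)$.

To reach the other directions we use collisions with slow molecules. We note that
\begin{equation}\label{slow}
\inf\{f(s,v):s\in I,\ |v|\le1\}>0\qquad\text{for every compact }I\subset(1,\infty).
\end{equation}
Indeed, \eqref{free} with a large fixed $\bar s$ and Proposition \ref{equil} give such a bound on the ball $|v+2e_1|\le1$. By \eqref{spread2} and \eqref{Duhamel} for small $t$, the radius of this ball can be multiplied by $4/3$. Four such steps give \eqref{slow}.

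Fix $a>\sqrt2$. Let $\mathcal A$ be the set of all $\xi\ne0$ which have a neighbourhood $U$ such that
\[
\liminf_{r\to\infty}\ r^{-1/2}\log\inf_{I\times rU}f\ge-a\qquad\text{for every compact }I\subset(1,\infty).
\]
By \eqref{axis}, $-e_1\in\mathcal A$.

\begin{lemma}\label{turn}
If $\xi'\in\mathcal A$, $\xi\notin\{0,\xi'\}$ and $\xi\cdot(\xi'-\xi)=0$, then $\xi\in\mathcal A$.
\end{lemma}

\begin{proof}
Let $U'$ be the neighbourhood associated with $\xi'$. Let $\eta>0$ be small, let $U$ be a small neighbourhood of $\xi$, and let $v\in rU$. Consider the velocities
\[
v'=v+u+\tau v/|v|,\qquad |\tau|\le\eta,\quad u\perp v,
\]
where $u$ is within distance $\eta r$ of the projection of $r(\xi'-\xi)$ on $v^\perp$. For large $r$ they fill a subset of $rU'$ of volume $2\pi\eta^3r^2$. The plane through $v$ orthogonal to $v'-v$ is at distance $|\tau||v|/|v'-v|\le1/2$ from the origin.

In Carleman's formula \eqref{Carleman}, we keep only these $v'$ and the points $|v'_*|\le1$. The two denominators are $O(r)$. By \eqref{slow},
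\[
\G(f)(s,v)\ge c_I\inf_{I\times rU'}f,\qquad s\in I .
\]
We use this on a slightly larger interval $I'$ and restrict \eqref{Duhamel} to $t\le c/r$. This gives $\inf_{I\times rU}f\ge cr^{-1}\inf_{I'\times rU'}f$.
\end{proof}

Let $\sigma$ be a unit vector at an angle $\phi\in(0,\pi]$ from $-e_1$, and let $N\ge3$. Applying Lemma \ref{turn} $N$ times along a great circle, we get $\cos^N(\phi/N)\,\sigma\in\mathcal A$. By compactness of the sphere, the lower limit in \eqref{tail} is at least $-a\cos^{-N/2}(\pi/N)$, uniformly on compact sets. We let $N\to\infty$ and $a\to\sqrt2$. Part (a) of Theorem \ref{main} is proved.

\subsection{The asymptotics of the moments}
We now choose the origin of $s$ so that $R=5s+R_2$. For large $s$, the function $h=f-F$ has four vanishing fluxes, so $\Pi h=0$. We shall apply Proposition \ref{linear} on half-lines $[s_0,\infty)$ far from the wall; in this subsection $s_0$ denotes their endpoint.

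Let $\chi(s)$ be a smooth cutoff which vanishes near $s_0$. Then $\chi h$ solves \eqref{lin} with $\beta=0$ and
\[
\Sigma=\chi\big(\G(f)-\G(F)-Kh\big)-\chi\mathcal E+v_1\chi'h .
\]
Suppose that $\chi h\in X$, and that $|\tilde f-\mu|_s$ and $|\tilde F-\mu|_s$ are small enough for $s\ge s_0$, in terms of $k$. By \eqref{Lip} the first term of $\Sigma$ can be absorbed, and
\begin{equation}\label{cacc}
\|\chi h\|\le C\big(\|\chi\mathcal E\|+\|v_1\chi'h\|\big).
\end{equation}

\emph{Decay of any polynomial order.} Take $\ell=0$ and $k\ge k_0$. The smallness holds for large $s_0$ by Propositions \ref{approx} and \ref{equil}. Put
\[
\delta_k(\bar s)=\sup_{s\ge\bar s,\ w}\la w\ra^{5+2k}|\tilde h(s,w)|<\infty .
\]
Let $s_0=\bar s/4$, and let $\chi$ be supported in $[\bar s/2,2\bar s]$, with $\chi(\bar s)=1$ and $|\chi'|\le C/\bar s$. Using \eqref{cacc} at $\bar s$ and at all larger points, we get for large $\bar s$
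\[
\delta_k(\bar s)\le C_k\,\bar s^{-1/2}\delta_{k+1}(\bar s/2)+C_ke^{-c_0\bar s^{1/3}} .
\]
By iteration, $\delta_k(\bar s)=O(\bar s^{-N})$ for all $k$ and $N$.

\emph{Stretched exponential decay.} Take $k=k_0$, $\ell<\infty$, and $\chi=1$ for $s\ge s_0+1$. By the previous step, $\chi h\in X$. For large $s$, \eqref{Sprop} gives
\[
\zeta-s^{1/3}\le\min\{|v|^2/(4s),|v|^{1/2}\}\le\sqrt2\,S(s+L,|v|).
\]
We apply Proposition \ref{upper} with $\delta=1/2$; the change of origin only modifies $A$ and $L$. Since $2c_0\le1/3$, we get $\tilde f+\mu\le Ce^{-2c_0(\zeta-s^{1/3})}$. Hence
\[
e^{c_0(\zeta-s^{1/3})}|\tilde f-\mu|\le C|\tilde f-\mu|^{1/2}.
\]
By Proposition \ref{equil}, $|\tilde f-\mu|_s\to0$ as $s\to\infty$, uniformly in $\ell$ and $s_0$. So \eqref{cacc} holds for one large $s_0$ and all $\ell$, with a right hand side bounded independently of $\ell$. Letting $\ell\to\infty$, we obtain $|\tilde h|\le Ce^{-c_0\zeta}$ for large $s$.

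By considering the cases $s|w|^2\le s^{4/3}$ and $s|w|^2\ge s^{4/3}$, one sees that
\begin{equation}\label{zetalow}
(s^{4/3}+s|w|^2)^{1/4}-s^{1/3}\ge c|w|^{1/2},\qquad s\ge1,\ |w|\ge1 .
\end{equation}
Together with \eqref{Fmom}, this gives for every $\alpha$
\[
\int v^\alpha f\,dv=s^{\frac{|\alpha|}2-1}\mathsf M_\alpha(s^{-1/2})+O\big(e^{-c_0s^{1/3}/2}\big).
\]
In particular $dx/ds=1/n=s+O(e^{-c_0s^{1/3}/3})$. Therefore $s=\sqrt{2(x+x_*)}+O(e^{-cx^{1/6}})$ for some $x_*$. This proves \eqref{moments} and completes the proof of Theorem \ref{main}.

\subsection{The existence of the solution}
We prove Theorem \ref{exist}. After the normalization \eqref{normal}, the wall temperature is $T_0/\gamma^2$. We denote it by $s_0$; it is large when $\varepsilon_0$ is small. We take $\ell=\infty$ and a large $k\ge k_0$, and then $s_0$ large in terms of $k$.

\emph{Step 1. The damped problem.} For $|a|\le s_0^{2/3}$, put $F_a(s,v)=F(s+a,v)$ and $\mathcal E_a(s,v)=\mathcal E(s+a,v)$. By \eqref{Fest} and \eqref{Wbounds},
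\begin{equation}\label{Fa}
|\tilde F_a-\mu|\le C\big(s^{-1/2}+|a|/s\big)e^{-|w|^2/4}\quad(s\ge s_0),\qquad\|\mathcal E_a\|\le s_0^{-1/2}.
\end{equation}
We have $j_+(\rho e^{-|w|^2/2\theta})=2\pi\rho\theta^2(1,4\theta)$. So for $j$ near $j_+(\mu)$ there is a unique centred Maxwellian $\mathcal M(j)$ with $j_+(\mathcal M(j))=j$. It depends smoothly on $j$ for the norm $|\cdot|_{s_0}$, and $\mathcal R=D\mathcal M(j_+(\mu))\circ j_-$. We look for $f=F_a+h$ such that
\begin{equation}\label{damped}
v_1\partial_sf+f=\G(f)-\Pi h,\qquad
\tilde f|_{s=s_0,\,w_1>0}=\mathcal M\big(j_+(\tilde F_a(s_0))+j_-(\tilde h(s_0))\big).
\end{equation}
This is \eqref{lin} with
\begin{align*}
\Sigma&=\G(F_a+h)-\G(F_a)-Kh-\mathcal E_a,\\
\tilde\beta&=\mathcal M\big(j_+(\tilde F_a)+j_-(\tilde h)\big)-\tilde F_a-\mathcal R\tilde h\qquad(s=s_0).
\end{align*}
At $h=0$ both are $O(s_0^{-1/2})$, because $\tilde F_a(s_0)$ differs from a centred Maxwellian by $O(s_0^{-1/2})$. By \eqref{Lip} and \eqref{Fa}, their Lipschitz constants on the ball $\|h\|\le s_0^{-1/3}$ are $O(s_0^{-1/3})$. Proposition \ref{linear} and the contraction principle give a solution with $\|h\|\le Cs_0^{-1/2}$.

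The functions $\tilde F_a-\mu$ and $\mathcal E_a$ are jointly continuous in all variables. Multiplied by their weights, they tend to zero as $s+|w|\to\infty$, uniformly in $a$. So the contraction, and hence $h$, depends continuously on $a$. The incoming data of $f$ form a Maxwellian of temperature $s_0+a+O(\sqrt{s_0})$. By the intermediate value theorem, we can fix $a$ so that this temperature equals $s_0$.

\emph{Step 2. The damping vanishes.} Put
\[
d(s)=\int w_1\ee\,\tilde h\,dw,\qquad \bar d(s)=\int w_1^2\ee\,\tilde h\,dw,
\]
\[
G=\int w_1^2\,\ee\otimes\ee\,\mu\,dw=\begin{pmatrix}1&5\\5&35\end{pmatrix},\qquad
\bar G=\int w_1^4\,\ee\otimes\ee\,\mu\,dw .
\]
Both matrices are positive definite, and
\[
\Pi\tilde h=\mu\big(w_1\ee\cdot G^{-1}d+w_1^2\ee\cdot\bar G^{-1}\bar d\,\big).
\]
We integrate \eqref{damped} against $1,|v|^2,v_1,v_1|v|^2$. We use \eqref{Maxwell}, the values of the four fluxes of $F_a$, and $\int(2|w|^2-w_1^2)\mu=5$. This gives
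\[
\sqrt s\,d'=-G\bar G^{-1}\bar d+\dots,\qquad
\sqrt s\,\bar d'=-d-\lambda\,(0,\,d_2-5d_1)+\dots,
\]
where the dots stand for terms bounded by $Cs_0^{-1/3}(|d|+|\bar d|)$. The second component of $G^{-1}d$ is $(d_2-5d_1)/10$. So $\Phi=\bar d\cdot G^{-1}d$ satisfies
\begin{align*}
\sqrt s\,\Phi'&\le-\bar d\cdot\bar G^{-1}\bar d-d\cdot G^{-1}d-\frac\lambda{10}(d_2-5d_1)^2+Cs_0^{-1/3}(|d|^2+|\bar d|^2)\\
&\le-c\,(|d|^2+|\bar d|^2).
\end{align*}
The boundary condition gives $j_+(\tilde h)=j_-(\tilde h)$ at $s_0$, that is $d(s_0)=0$. Thus $\Phi(s_0)=0$. Also $\Phi\to0$ at infinity, since $h\in X$. It follows that $d=\bar d=0$. Hence $\Pi h=0$, and $f$ solves \eqref{BEs} with zero mass flux and with the values \eqref{normal}.

\emph{Step 3. Positivity.} In this step the norm is that of $X$ with $\ell=0$. Its velocity profile is $\varpi_0=\la w\ra^{-5}(1+|w|^2/(8k))^{-k}$. Since $f^-\le F_a^-+|h|$, \eqref{Fest} shows that $\|f^-\|<\infty$. The incoming data are positive and $Q^+(f,f)\ge-2Q^+(f^+,f^-)$. So
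\[
f^-\le\mathcal T\big(2n^{-1}Q^+(f^+,f^-),0\big).
\]
We have $|\tilde f-\mu|\le C_ks_0^{-1/3}\varpi_0$. Hence $\int\tilde f\,dw\ge1/2$, and $\tilde f^+\le C\varpi_0$ with $C$ independent of $k$. Moreover $\tilde f^-=0$ for $|w|\le\rho$, where $\rho\to\infty$ as $s_0\to\infty$.

For $|w|^2\ge8k$ we use Proposition \ref{gain} with $\kappa=k/2$. For $|w|^2\le8k$, the conservation of energy gives
\[
Q^+(\varpi_0,\varpi_0\mathbf 1_{|\cdot|>\rho})(w)\le\int_{|w_*|^2\ge\rho^2-8k}\la w_*\ra^{-5}dw_*,
\]
which tends to $0$ as $s_0\to\infty$. With the transport estimate \eqref{Test} below, we obtain $\|f^-\|\le(C/k+o(1))\|f^-\|$. Therefore $f\ge0$.

Finally $n\asymp1/s$ and $T\asymp s$, so $x=\int_{s_0}^sds'/n$ runs through $[0,\infty)$. The bound \eqref{reduced} follows from \eqref{Fa}, $h\in X$ and \eqref{zetalow}. The incoming data are Maxwellian with temperature $s_0$ and the mass flux vanishes, which is the diffuse reflection condition. Theorem \ref{exist} is proved.

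\section{The linear half-space problem}\label{S5}

We prove Proposition \ref{linear} by the method of continuity. The a priori estimate is reduced to a uniqueness result with constant coefficients.

\subsection{The transport and the large velocities}
We have $|v|\,\partial_s\zeta=\frac13|v|s^{1/3}\zeta^{-3}\le\frac13$. So the weight \eqref{weight} satisfies $|v||\partial_s\log\omega|\le C_ks^{-1/2}+c_0/3\le1/2$ when $s_0$ is large. By \eqref{Duhamel},
\begin{equation}\label{Test}
\|\mathcal T(\Sigma,\beta)\|\le2\|\Sigma\|+\|\beta\| .
\end{equation}

Let $\varpi_0$ be as above, and let $\varpi=\varpi_0e^{-V(|w|^2)}$, where $V$ is concave and non-decreasing with $0\le V(E)\le E/4$. The norms $|\cdot|_s$ correspond to profiles of this form. We have $\varpi\ge\la w\ra^{-5}e^{-3|w|^2/8}$, so $\mu\le C\varpi$ with an absolute constant. If $|g|\le\varpi_0$, then $\mu\int g$, $\Pi g$ and $\mathcal Rg$ are bounded by $C\la w\ra^4\mu$. We apply Proposition \ref{gain} with $\kappa=k/2$ and $E_0=8k$. It follows that for $k\ge k_0$ there are $\rho$ and $C$, independent of $V$, such that $|g|\le\varpi$ implies
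\begin{equation}\label{large}
|(K-\Pi)g|+|\mathcal Rg|\le C\varpi,\qquad
|(K-\Pi)g|\le\frac{\varpi}{10}\quad\text{for }|w|\ge\rho .
\end{equation}

\subsection{The problem with constant coefficients}

\begin{lemma}\label{Liouville}
Let $\tau\in[0,1]$, and let $Y$ be $\R$ or $[0,\infty)$. Suppose that $|g|\le C\varpi_0$ and
\[
w_1\partial_yg+g=\tau(K-\Pi)g\quad\text{on }Y\times\R^3 .
\]
If $Y=[0,\infty)$, suppose also that $g(0)=\tau\mathcal Rg(0)$ for $w_1>0$. Then $g=0$.
\end{lemma}

\begin{proof}
Take $V=\min\{E/4,j\}$ and $Z_j=\operatorname{ess\,sup}|g|/\varpi<\infty$. Duhamel's formula and \eqref{large} give $Z_j\le C+Z_j/10$. Here $C$ does not depend on $j$, because for $|w|\le\rho$ and on the boundary we may use the bound $|g|\le C\varpi_0$. Hence $|g|\le C\la w\ra^{-5}e^{-|w|^2/4}$.

Put $\varphi=g/\mu$ and $\Phi(y)=\int w_1\varphi^2\mu\,dw$. Then $\|\la w\ra\varphi\|_2$ is bounded, so $\Phi$ is bounded and $|\Phi|\le C\|\varphi\|_2$. On functions even in $(w_2,w_3)$, the kernel of $\mathcal L$ consists of the functions $\mathbf c\cdot\ee+c'w_1$. Their fluxes include $G\mathbf c$ and $c'$, so $\mathsf P$ is injective on this kernel. By the spectral gap, $\mathcal L+\mathsf P$ is coercive. Thus
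\[
\Phi'=-2(1-\tau)\|\varphi\|_2^2-2\tau\big((\mathcal L+\mathsf P)\varphi,\varphi\big)_{L^2(\mu)}\le-c\|\varphi\|_2^2 .
\]
It follows that $\int_Y\|\varphi\|_2^2\,dy<\infty$, and that $\Phi$ tends to $0$ at the infinite ends of $Y$. If $Y=\R$, this gives $\varphi=0$.

If $Y=[0,\infty)$, note that $\mu^{-1}\mathcal Rg(0)$ is the orthogonal projection of $\varphi(0,-w_1,w_2,w_3)$ on the span of $1,|w|^2$ in $L^2(\{w_1>0\},w_1\mu\,dw)$. Hence $\Phi(0)\le0$, and again $\varphi=0$.
\end{proof}

\subsection{The proof of Proposition \ref{linear}}
Put $\mathcal Kh=\mathcal T((K-\Pi)h,\mathcal Rh)$. This is a bounded operator on $X$. We claim that for large $s_0$, all $\ell$ and all $\tau\in[0,1]$,
\begin{equation}\label{apriori}
h\in X,\quad h=\tau\mathcal Kh+\mathcal T(\Sigma,\beta)\quad\Longrightarrow\quad\|h\|\le C(\|\Sigma\|+\|\beta\|).
\end{equation}

Otherwise there are $s_{0,j}\to\infty$, $\ell_j$, $\tau_j\to\tau$ and $h_j$ with $\|h_j\|=1$, whose data tend to zero. By \eqref{Test}, for large $j$ one of the numbers $\|\mathcal Rh_j\|$ and $\|(K-\Pi)h_j\|$ is at least $1/4$. Along a subsequence, and by \eqref{large} in the second case, there are $s_j\ge s_{0,j}$ and $|w_j|\le\rho$ such that
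\begin{equation}\label{nonzero}
\begin{aligned}
&\text{either}\quad s_j=s_{0,j}\ \text{ and }\ |j_-(\tilde h_j(s_j))|\ge c,\\
&\text{or}\quad e^{W(s_j,0)}|(K-\Pi)\tilde h_j(s_j,w_j)|\ge c .
\end{aligned}
\end{equation}
We may assume that $(s_j-s_{0,j})/\sqrt{s_j}$ is bounded or tends to infinity. If it is bounded, put $\bar s_j=s_{0,j}$ and $Y=[0,\infty)$. If not, put $\bar s_j=s_j$ and $Y=\R$. Let
\[
g_j=e^{W(\bar s_j,0)}h_j^{\bar s_j}.
\]
For bounded $y$ and $s=\bar s_j+\sqrt{\bar s_j}\,y$, we have $s/\bar s_j\to1$ and $W(s,0)-W(\bar s_j,0)\to0$. By \eqref{Wbounds} and the equation, on each bounded interval and for large $j$,
\[
|g_j|\le2\varpi_0,\qquad|w_1\partial_yg_j|\le C\varpi_0 .
\]
So the maps $y\mapsto g_j(y)\in L^1$ are equicontinuous. Along a subsequence, $g_j(y)$ converges weakly to some $g(y)$, locally uniformly in $y$.

The function $e^{W(\bar s_j,0)}\tilde h_j(s)$ is obtained from $g_j(y)$ by a rescaling which tends to the identity, so it has the same weak limit. By Lemma \ref{compact}, its images under $K$, $\Pi$ and $\mathcal R$ converge locally uniformly. Thus $g$ satisfies the assumptions of Lemma \ref{Liouville}, and $g=0$. The points $s_j$ correspond to bounded values of $y$, so this contradicts \eqref{nonzero}. The claim is proved.

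Now let $h-\tau\mathcal Kh=u$. Then $h-u$ satisfies the equation in \eqref{apriori} with $\Sigma=\tau(K-\Pi)u$ and $\beta=\tau\mathcal Ru$. Hence $\|h\|\le C\|(I-\tau\mathcal K)h\|$ for all $\tau\in[0,1]$. By the method of continuity, $I-\mathcal K$ is invertible. Together with \eqref{apriori}, this proves Proposition \ref{linear}.

\section{The convergence to local equilibrium}\label{S6}

\subsection{The compactness}
Let $g_j\ge0$ be solutions of \eqref{BEs}, in the variables $(y,w)$, on intervals which exhaust $\R$. Suppose that
\begin{equation}\label{class}
g_j\le C_k\la w\ra^{-k}\quad\text{for all }k,\qquad\int g_j\,dw\ge c>0 .
\end{equation}
Then a subsequence converges in $C_{\rm loc}(\R;L^1)$ to a solution on $\R$.

Indeed, $|w_1\partial_yg_j|\le C\la w\ra^{-5}$, so $g_j$ and $\G(g_j)$ are equicontinuous with values in $L^1$. We use the estimate of Bouchut and Desvillettes \cite{BD}, which for bounded $b$ gives
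\[
\|\nabla Q^+(g,g)\|_{L^2(\R^3)}\le C\|\la w\ra^2g\|_{L^2(\R^3)}^2 .
\]
With Proposition \ref{gain}, it shows that the functions $\G(g_j)(y)$ lie in a compact subset of $L^1$. So a subsequence of $\G(g_j)$ converges in $C_{\rm loc}(\R;L^1)$. Now write
\begin{equation}\label{Dloc}
g_j(y,w)=e^{-t_1}g_j(y-t_1w_1,w)+\int_0^{t_1}e^{-t}\G(g_j)(y-tw_1,w)\,dt .
\end{equation}
For fixed $t_1$ and $\eta$, the integral converges in $L^1(\eta\le|w_1|\le1/\eta)$, locally uniformly in $y$. The remaining contributions are uniformly small when $t_1$ is large and $\eta$ is small. Hence $g_j$ converges.

\subsection{The solutions on the whole line}

\begin{lemma}\label{entire}
Let $g\ge0$ solve \eqref{BEs} on $\R$ and satisfy \eqref{class}. If its four fluxes are $0,0,1,5$, then $g=\mu$.
\end{lemma}

\begin{proof}
Put $\Phi(y)=\int w_1g\log g\,dw$. This is bounded, and under \eqref{class} it depends continuously on $g(y)\in L^1$. Let $D(g)\ge0$ be Boltzmann's entropy production. It vanishes only when $g$ is a Maxwellian (see \cite{Cerci,Villani}).

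We multiply the equation by $1+\log g_\eta$, where $g_\eta=g+\eta\mu$. Replacing $Q(g,g)$ by $Q(g_\eta,g_\eta)$ produces an error $O(\eta|\log\eta|)$. Letting $\eta\to0$, Fatou's lemma gives
\[
\Phi(y_1)-\Phi(y_2)\ge c\int_{y_1}^{y_2}D(g(y))\,dy,\qquad y_1<y_2 .
\]
If $\Phi$ is constant, then $g(y)$ is a Maxwellian for almost all $y$. The symmetry and the values of the fluxes then give $g=\mu$, and so $\Phi=0$.

In general $\Phi$ is monotone and has limits $\Phi_\pm$ at $\pm\infty$. The translates $g(\cdot\pm j)$ have limit points, which satisfy the assumptions of the lemma and have the constant entropy flux $\Phi_\pm$. Hence $\Phi_\pm=0$, and $\Phi$ is constant.
\end{proof}

\subsection{The proof of Proposition \ref{equil}}
Let $s_j\to\infty$ and $g_j=f^{s_j}$. These functions satisfy \eqref{class} for $|y|\le\sqrt{s_j}/2$. Their four fluxes are
\[
0,\qquad-\frac5{\lambda\sqrt{s_j}},\qquad1,\qquad5+O\Big(\frac{1+|y|}{\sqrt{s_j}}\Big).
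\]
By compactness and Lemma \ref{entire}, $g_j\to\mu$ in $C_{\rm loc}(\R;L^1)$. By Lemma \ref{compact}, $\G(g_j)\to\mu$ uniformly in $w$ and locally uniformly in $y$. By \eqref{Dloc}, $g_j(0,\cdot)=\tilde f(s_j,\cdot)$ tends to $\mu$ locally uniformly. Since $\tilde f$ and $\G(\tilde f)$ are uniformly rapidly decreasing, the proposition follows.

\section{Appendix}\label{S7}

\subsection{The proof of Proposition \ref{gain}}\label{A1}
Put $E=|w|^2$, $H=E+|w_*|^2$ and $z=w\cdot w_*$. We have
\begin{equation}\label{energy}
|w'|^2=\frac{H+Dt}2,\quad|w'_*|^2=\frac{H-Dt}2,\quad D=|w+w_*||w-w_*|=\sqrt{H^2-4z^2}.
\end{equation}
Here $t$ is the cosine of the angle between $\sigma$ and $w+w_*$. It is uniformly distributed on $[-1,1]$ under $d\sigma/4\pi$. Since $W$ is concave and non-negative, it is subadditive, so $W(|w'|^2)+W(|w'_*|^2)\ge W(H)$. In particular $\varpi(w')\varpi(w'_*)\le\la w_*\ra^{-5}e^{-W(E)}$, which proves the first estimate for $E\le1$.

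Let $u\le H/2$ be the smaller of the two energies in \eqref{energy}. It is uniformly distributed on $[(H-D)/2,H/2]$, and the condition $u\ge(H-D)/2$ means $z^2\le u(H-u)$. After integration around the axis $w$, we have $dw_*=\pi|w|^{-1}dz\,dH$. Moreover
\[
\int_{z^2\le u(H-u)}\frac{dz}{D}=\arcsin\frac{2\sqrt{u(H-u)}}H\le\pi\sqrt{\frac uH}\,.
\]
Bounding $b$ by its maximum, we obtain
\begin{align*}
Q^+(\varpi,\varpi)(w)&\le\frac C{\sqrt E}\int_E^\infty\frac{e^{-W(H)}}{\sqrt H}\int_0^{H/2}\frac{\sqrt u\,du}{(1+u)^{5/2}(1+H-u)^{5/2}}\,dH\\
&\le\frac CE\int_E^\infty(1+H)^{-5/2}e^{-W(H)}\,dH .
\end{align*}
Since $W$ is non-decreasing, this gives the first estimate for $E\ge1$. Under the additional assumption, $e^{-W(H)}\le e^{-W(E)}(E/H)^\kappa$ for $H\ge E\ge E_0$. The last expression is then at most $C\varpi(w)/(\kappa-1)$. \qed

\subsection{Carleman's formula and lower bounds}\label{A2}
Carleman's representation (see \cite{Villani}) is
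\begin{equation}\label{Carleman}
Q^+(g_1,g_2)(v)=\int_{\R^3}\frac{4g_1(v')}{|v-v'|}\int_{v+(v'-v)^\perp}\frac{b(\cos\theta)\,g_2(v'_*)}{|v'-v'_*|}\,dv'_*\,dv',
\end{equation}
where $\sin(\theta/2)=|v-v'|/|v'-v'_*|$.

\begin{lemma}\label{compact}
Let $|g_j|\le C\la w\ra^{-5}$. If $g_j\to g$ weakly in $L^1$, then $Kg_j\to Kg$ locally uniformly. If $g_j\to g$ in $L^1$, then $Q^+(g_j,g_j)\to Q^+(g,g)$ uniformly.
\end{lemma}

\begin{proof}
If $|g_2|\le C\la w\ra^{-5}$, the inner integral in \eqref{Carleman} is bounded. Hence
\[
|Q^+(g_1,g_2)(w)|\le C\int\frac{|g_1(w')|}{|w-w'|}\,dw'\le C\|g_1\|_{L^1}^{2/3}\|g_1\|_{L^\infty}^{1/3},
\]
which gives the second statement. For $g_2=\mu$, the kernel in $(w,w')$ is continuous off the diagonal and bounded by $C/|w-w'|$. This gives the first.
\end{proof}

Let $\mathbf 1_\rho$ be the indicator function of the ball $|w|\le\rho$. For $\rho\ge2$,
\begin{equation}\label{spread1}
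Q^+(\mu\mathbf 1_\rho,\mu\mathbf 1_\rho)(w)\ge\frac c\rho\,\mu(w),\qquad|w|\le\sqrt2\rho-2 .
\end{equation}
Indeed $\mu(w')\mu(w'_*)=\mu(w)\mu(w_*)$ and $\min b>0$. If $|w_*|\le1$ and $|t|\le1/\rho$, then $H\le2\rho^2-2\rho$, and both energies in \eqref{energy} are at most $\rho^2$. In the same way, taking $|w_*|\le\rho/3$ and $|t|\le1/17$, we get for all $\rho>0$
\begin{equation}\label{spread2}
Q^+(\mathbf 1_\rho,\mathbf 1_\rho)\ge c\rho^3\,\mathbf 1_{4\rho/3}.
\end{equation}
Since $Q^+$ commutes with translations, \eqref{spread2} holds for balls with any centre.

\subsection{The algebraic identities}\label{A3}
We verify \eqref{Maxwell}. Put $\psi=v_1|v|^2$, $V=(v+v_*)/2$ and $u=v-v_*$. Then
\[
\psi(v)+\psi(v_*)=2V_1\big(|V|^2+|u|^2/4\big)+u_1\,V\cdot u .
\]
Since $\int b\,\sigma\otimes\sigma\,d\sigma=(1-3\lambda)\,u\otimes u/|u|^2+\lambda I$, the weak form of $Q$ gives
\[
\int\psi\,Q(g,g)\,dv=-\frac{3\lambda}2\iint g(v)g(v_*)\Big(u_1\,V\cdot u-\frac13|u|^2V_1\Big)dv\,dv_* .
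\]
Expanding the polynomial and using $\int v_2g=\int v_3g=0$, we obtain \eqref{Maxwell}.

We verify \eqref{triang}. The Fourier transform maps $\mu\mathcal H_N$ into the functions $e^{-|\xi|^2/2}p(\xi)$, with $p$ a homogeneous polynomial of degree $N$, and this property characterizes $\mathcal H_N$. Bobylev's formula \cite{Boby} is
\[
\widehat{Q^+(g_1,g_2)}(\xi)=\int_{\mathbb S^2}b\Big(\frac{\xi}{|\xi|}\cdot\sigma\Big)\hat g_1(\xi^+)\hat g_2(\xi^-)\,d\sigma,\qquad\xi^\pm=\frac{\xi\pm|\xi|\sigma}2,
\]
where $|\xi^+|^2+|\xi^-|^2=|\xi|^2$. For $g_1\in\mu\mathcal H_N$ and $g_2\in\mu\mathcal H_{N'}$, the result is $e^{-|\xi|^2/2}$ times a homogeneous function of degree $N+N'$. This function is smooth at the origin, so it is a polynomial. Finally
\[
\Gamma(\varphi,\psi)(w)=\iint b\,\mu(w_*)\varphi(w')\psi(w'_*)\,d\sigma\,dw_* .
\]
The inequality in \eqref{triang} follows from Jensen's inequality and the invariance of the measure $b\,\mu(w)\mu(w_*)\,d\sigma\,dw\,dw_*$ under collisions.

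\end{document}
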